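\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{section}{part}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{wet}{Whitney's Extension Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ball}{\mathscr{B}}
\newcommand{\G}{\Gamma}
\newcommand{\tg}{\tilde{\Gamma}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\dm}{\delta_{\max}}
\newcommand{\tm}{\tau_{\max}}
\newcommand{\bl}{\blacklozenge}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Approximate Smooth Selection\\ by Induction on a Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\part{Introduction and Notation}

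\section{Introduction}

Our subject originates in Whitney's work \cite{W} on extending functions from subsets of $\R^n$. It was developed by Glaeser \cite{Gl}, Brudnyi and Shvartsman \cite{BS}, Bierstone, Milman and Paw\l ucki \cite{BMP}, and Fefferman \cite{F}, among others. Fefferman and Klartag \cite{FK} showed how to fit a nearly optimal $C^m$ function to $N$ exact data points in $O(N\log N)$ operations.

Inexact data lead to the problem of \textbf{smooth selection}. A bounded convex set $K(x)\subset\R^D$ is attached to each point of an $N$-element set $E\subset\R^n$, and one looks for $F\in C^m(\R^n,\R^D)$ of small norm with $F(x)\in K(x)$ on $E$. Fefferman, Israel and Luli \cite{FIL} proved a finiteness principle for this problem. Fefferman and Guill\'en Pegueroles \cite{FG} turned that proof into an algorithm, at the price of enlarging each target $K$ to
\[
(1+\tau)\bl K=K+\tfrac{\tau}{2}(K-K).
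\]
Given $M>0$ and $0<\tau<1$, their algorithm stops after $C(\tau)N\log N$ operations with one of two answers.
\begin{itemize}
\item \textbf{Success:} a list of values $f(x)\in(1+\tau)\bl K(x)$, $x\in E$, which extend to a function of $C^m$ norm at most $CM$.
\item \textbf{No go:} a guarantee that the sets $K(x)$ have no selection of $C^m$ norm at most $M$.
\end{itemize}

The algorithm rests on the main theorem of \cite{FG}, which concerns convex sets of Taylor polynomials attached to the points of $E$. To \emph{refine} these sets is to discard, at each point, polynomials that have no compatible partner at some other point. The theorem says that if one polynomial survives $l_*$ refinements, then the constraints can be met on a whole cube, up to constants. We give a short proof of this theorem (Theorem~\ref{thm:main}), with
\[
l_*=2\binom{m+n}{n+1}+3 .
\]
The only substantial result that the proof quotes is Whitney's classical extension theorem. In Part~\ref{part:alg} we recover the algorithms as well.

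Here are the three ingredients.
\begin{itemize}
\item \textbf{Weights.} The proofs in \cite{F,FIL,FG} run through sets $\A$ of multiindices, called labels, in a certain total order. We induct on the integer $\wt(\A)=\sum_{\alpha\in\A}(m-|\alpha|)$. It is the exponent with which a determinant of derivatives indexed by $\A$ responds to a change of scale. So if one such determinant overtakes another as the scale shrinks, it has the larger weight.
\item \textbf{A critical scale at each point.} We choose a candidate polynomial $P^y$ at each point $y$. A lemma about a single convex set (Lemma~\ref{lem:crit}) then yields a scale $r_y$. Above $r_y$, the candidate $P^y$ is compatible with all the others. Below $r_y$, the weight goes up, and the induction hypothesis solves the problem near $y$.
\item \textbf{Gluing one cube at a time.} These two facts suffice to glue the local solutions (Lemma~\ref{lem:glue}), however irregularly $r_y$ depends on $y$.
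\end{itemize}

In particular, an improvement found at one point never has to be reproduced at its neighbors. This removes the longest part of the argument in \cite{FIL,FG}: the simultaneous transport of two bases, the Calder\'on--Zygmund stopping rule, and the lemmas relating the stopping cubes to the auxiliary polynomials. Weak bases and the order on labels are also unnecessary. As a by-product, fewer refinements are needed when $m$ and $n$ are large. The proof in \cite{FG} spends three on each monotonic label, and there are at least $2^{\binom{m+n-2}{n-1}}$ such labels. We do not estimate the other constants, one of which comes from compactness.

Much is inherited from earlier work. Monotonic sets and the induction over local problems come from \cite{F}. From \cite{FIL} we take the convexity hypothesis, the choice of candidates in a fixed affine subspace, and the principle that incompatible candidates produce a better label. Lemma~\ref{lem:move} is the one-basis case of their Transport Lemma. Lemmas~\ref{lem:poly}--\ref{lem:mult} are variants of results in \cite{FG}, which build on \cite{FK,FIL}. We prove all of these.

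The closest earlier simplification is that of Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK}, made quantitative in \cite{CFI}. Those papers treat exact interpolation, which is governed by symmetric convex sets. They already replace labels by an integer, the complexity of a convex set, and our use of ideals and compactness in Lemma~\ref{lem:mono} follows an idea of \cite{CFIK}. Pointwise lengthscales and a patching lemma appear in the work of Fefferman and Shvartsman \cite{FS} on Lipschitz selection. Choosing a largest minor is a classical device; see \cite{GT}. Finally, Jiang, Luli and O'Neill \cite{JLO} improve the finiteness number of \cite{FIL}, using the theorem of \cite{FIL} as an input.

\section{Notation and Preliminaries}

Fix $m,n\ge1$ and a finite set $E\subset\R^n$. Let $\P$ be the space of real polynomials on $\R^n$ of degree less than $m$, and $\M$ the set of multiindices of order less than $m$. The jet $J_xF\in\P$ is the Taylor polynomial of $F$ at $x$. Functions in $C^m_{\rm loc}$ have continuous derivatives through order $m$; for those in $C^m$, these derivatives are also bounded. Balls $B(x,r)$ are closed. Cubes are axis-parallel, and $aQ$ is the concentric dilate of the cube $Q$.

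The \emph{coordinates} and the \emph{norm} of $P\in\P$ at $(x,\delta)$ are
\[
[P]^{x,\delta}_\alpha=\delta^{|\alpha|-m}\partial^\alpha P(x)\quad(\alpha\in\M),
\qquad |P|_{x,\delta}=\max_{\alpha\in\M}\big|[P]^{x,\delta}_\alpha\big| .
\]
Let $\Ball(x,\delta)$ be the closed unit ball of this norm, and put $\Ball(x,0)=\{0\}$. We call $S\in\P$ a \emph{multiplier} at $(x,\delta)$ if $|\partial^\alpha S(x)|\le\delta^{-|\alpha|}$ for all $\alpha\in\M$. The following elementary estimates are used without comment:
\begin{align*}
(\delta/\delta')^m|P|_{x,\delta}\le|P|_{x,\delta'}&\le(\delta/\delta')|P|_{x,\delta}&&\text{if }\delta\le\delta',\\
|P|_{y,\delta}&\le C'|P|_{x,\delta}&&\text{if }|x-y|\le C\delta,\\
|J_x(SP)|_{x,\delta}&\le C|P|_{x,\delta}&&\text{if $S$ is a multiplier at }(x,\delta).
\end{align*}

A set $\A\subset\M$ is \emph{monotonic} if it contains $\alpha+\gamma$ whenever $\alpha\in\A$ and $\alpha+\gamma\in\M$. For such a set, Taylor's formula shows that the subspace
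\begin{equation}\label{V}
V_\A=\{P\in\P:\partial^\alpha P(y)=0\text{ for all }\alpha\in\A\}
\end{equation}
is the same for every $y\in\R^n$.

The letters $c,C,C'$ denote positive constants that may change from line to line. They depend only on $m,n$ and, where these occur, on the parameters called $C_w$, $C_\G$, $l$ and $t$ below.

We use the following form of Whitney's theorem; see \cite{W}, \cite[Chapter VI]{St}.

\begin{wet}
Let $X\subset\R^n$ be finite, and let $P^y\in\P$ $(y\in X)$ satisfy $|P^y-P^z|_{y,|y-z|}\le M$ for $y\ne z$. Then some $F\in C^m_{\rm loc}(\R^n)$ has $J_yF=P^y$ for $y\in X$, and $|\partial^\beta F|\le C(m,n)M$ on $\R^n$ for $|\beta|=m$.
\end{wet}

\part{Convex Sets}

\section{Weights and Frames}

The \emph{weight} of $\A\subset\M$ is $\wt(\A)=\sum_{\alpha\in\A}(m-|\alpha|)$. It is an integer between $0$ and
\[
W=\wt(\M)=\binom{m+n}{n+1}.
\]
For a list $\bR=(R_1,\dots,R_k)$ in $\P$ with $k=\#\A$, define the \emph{minor}
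\[
\Delta^{x,\delta}_\A(\bR)=\Big|\det\big([R_j]^{x,\delta}_\alpha\big)_{\alpha\in\A,\ 1\le j\le k}\Big| .
\]
The empty determinant is $1$. Thus $\Delta^{x,\delta}_\A=\delta^{-\wt(\A)}\Delta^{x,1}_\A$.

A list $(R_\alpha)_{\alpha\in\A}$ is \emph{$\A$-normalized} at $(x,\delta)$ if $([R_\alpha]^{x,\delta}_\beta)_{\alpha,\beta\in\A}$ is the identity matrix. In that case, for $\beta\notin\A$, the number $|[R_\alpha]^{x,\delta}_\beta|$ is the minor indexed by $(\A\setminus\{\alpha\})\cup\{\beta\}$. Hence
\begin{equation}\label{cramer}
|R_\alpha|_{x,\delta}\le\max_{\#\B=\#\A}\Delta^{x,\delta}_\B(\bR)\qquad\text{if $\bR$ is $\A$-normalized at }(x,\delta).
\end{equation}

\begin{definition}
Let $K\subset\P$ be convex and $t\ge1$. A list $\bR$ is an \emph{$(\A,t)$-frame} for $K$ at $(x,\delta,P)$ if $P\in K$ and
\[
P\pm R_j\in K,\quad |R_j|_{x,\delta}\le t\quad\text{for all }j,\qquad\Delta^{x,\delta}_\A(\bR)\ge1/t .
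\]
\end{definition}

For $\A=\emptyset$ this only says that $P\in K$.

\section{The Critical Scale}

\begin{lemma}[Critical Scale]\label{lem:crit}
Let $K\subset\P$ be convex, $\A$ monotonic and $t\ge1$. Let $(R_\alpha)_{\alpha\in\A}$ be $\A$-normalized at $(y,1)$, with $|R_\alpha|_{y,1}\le t$. Assume that
\begin{equation}\label{box}
\textstyle\sum_{\alpha\in\A}s_\alpha R_\alpha\in K\quad\text{whenever all }|s_\alpha|\le1/t ;
\end{equation}
in particular $0\in K$. Then there is $r\in[0,1]$ with the following properties.
\begin{itemize}
\item[(I)] If $r<\delta\le1$, then $V_\A\cap\big(K+t\Ball(y,\delta)\big)\subset C\Ball(y,\delta)$.
\item[(II)] If $0<\delta<r$, then $K$ has a $(\B,C)$-frame at $(y,\delta,U)$, for some $U\in\Ball(y,\delta)$ and some $\B\subset\M$ with $\wt(\B)>\wt(\A)$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomials $R^\delta_\alpha=\delta^{m-|\alpha|}R_\alpha$ form a list $\bR^\delta$ that is $\A$-normalized at $(y,\delta)$. Its minors are
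\[
p_\B(\delta):=\Delta^{y,\delta}_\B(\bR^\delta)=\delta^{\wt(\A)-\wt(\B)}p_\B(1)\qquad(\#\B=\#\A).
\]
Put $A=\max_\B p_\B(1)\le C$. Call $\delta\in(0,1]$ \emph{rigid} if
\[
\text{(R1)}\quad\max_\B p_\B(\delta)\le A
\qquad\text{and}\qquad
\text{(R2)}\quad K\cap V_\A\subset\Ball(y,\delta).
\]
By \eqref{cramer}, condition (R1) implies $|R^\delta_\alpha|_{y,\delta}\le A$. Each $p_\B$ is monotone in $\delta$, and $\Ball(y,\delta)$ grows with $\delta$. So if $\delta$ is rigid, every scale in $[\delta,1]$ is rigid. Let $r$ be the supremum of the nonrigid scales, or $0$ if there are none. Scales in $(r,1]$ are then rigid, and scales in $(0,r)$ are not.

(I) Let $\delta$ be rigid. Suppose $U\in V_\A$ and $U+Z\in K$, where $|Z|_{y,\delta}\le t$. Put $Z'=\sum_{\alpha\in\A}[Z]^{y,\delta}_\alpha R^\delta_\alpha$. Then $Z-Z'\in V_\A$ and $|Z'|_{y,\delta}\le C$. Also $-t^{-2}Z'\in K$, by \eqref{box}. Convexity gives
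\[
(1+t^2)^{-1}(U+Z-Z')\in K\cap V_\A ,
\]
and (R2) yields $|U|_{y,\delta}\le C$.

(II) Suppose first that (R1) fails, and let $\B$ maximize $p_\B(\delta)$. Then $p_\B(\delta)>p_\B(1)$, so $\wt(\B)>\wt(\A)$. The span of the $R_\alpha$ has a basis $(R'_\beta)_{\beta\in\B}$ that is $\B$-normalized at $(y,\delta)$. A change of basis multiplies all minors by the same factor, so the largest minor of the new basis is $1$. By \eqref{cramer},
\[
|R'_\beta|_{y,1}\le|R'_\beta|_{y,\delta}\le1 .
\]
Since $R'_\beta=\sum_{\alpha\in\A}\partial^\alpha R'_\beta(y)\,R_\alpha$, we get $\pm R'_\beta/t\in K$ from \eqref{box}. The $R'_\beta/t$ form the required frame, with $U=0$.

Now suppose that (R1) holds and (R2) fails. As $0\in K$, some $R\in K\cap V_\A$ has $|R|_{y,\delta}=1$. This norm is attained at an index $\beta\notin\A$. Put $\B=\A\cup\{\beta\}$ and $U=R/2$, and take the list consisting of $R/2$ and the $R^\delta_\alpha/(2t)$. Its members have norm at most $C$ at $(y,\delta)$. The points $U\pm R/2$ and $U\pm R^\delta_\alpha/(2t)$ lie in $K$, by \eqref{box} and convexity. The $\A$-coordinates of $R$ vanish, so the $\B$-minor of the list is $\frac12(2t)^{-\#\A}$.
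\end{proof}

\section{Simplifying Polytopes}

This section is needed only for the algorithms. A \emph{polytope of size $k$} is a bounded set, presented as a linear image of the solution set of $k$ linear inequalities in at most $C$ variables. Megiddo's algorithm \cite{Me} decides whether such a set is empty, and maximizes a linear function over it, in $Ck$ operations. Constants $C(\tau)$ may also depend on $\tau$.

\begin{lemma}\label{lem:poly}
Let $K\subset\R^d$ be a polytope of size $k$, with $d\le C$, and let $0<\tau\le1$. In $C(\tau)k$ operations one can find $C(\tau)$ linear inequalities on $\R^d$ whose solution set lies between $K$ and $(1+\tau)\bl K$.
\end{lemma}

\begin{proof}
We may assume $K\neq\emptyset$, and translate so that $0\in K$. Given $v_1,\dots,v_{i-1}\in K$, take an orthonormal basis of their orthogonal complement, and maximize over $K$ each coordinate in that basis and its negative. Stop if there is no positive maximum. Otherwise let $v_i\in K$ attain the largest one.

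Let $(e_i)$ be the Gram--Schmidt orthonormalization of $(v_i)$, and put $h_i=v_i\cdot e_i$. Then $|v\cdot e_i|\le\sqrt d\,h_i$ on $K$. Work in the span of $K$, with the coordinates $v\cdot e_i/h_i$. Now $K$ has diameter at most $C$, and the $v_i$ form a unit triangular matrix with bounded entries. Hence $K-K$ contains a ball $B(0,c)$.

Output the equations of the span and the supporting half-spaces of $K$ whose normals lie in an $s$-net of the unit sphere. Suppose $v$ satisfies these constraints and has distance $h>0$ from $K$. Some unit vector $\xi$ has $\xi\cdot(v-q)\ge h$ for all $q\in K$. For a net point $\eta$ within $s$ of $\xi$, some $q\in K$ has $\eta\cdot(v-q)\le0$. Therefore $h\le s|v-q|\le s(h+C)$. If $s$ is a small multiple of $\tau$, then $h\le c\tau/2$, and so $v\in(1+\tau)\bl K$.
\end{proof}

\part{Blob Fields and Refinements}

\section{Blob Fields}

We recall the definitions of \cite{FG}. Fix $C_\G,C_w>1$, $\dm>0$ and $0<\tm\le1$. (If $\tm>1$ is allowed, the only change is that our constants depend on it, as do those of the refinements in \cite{FG}.)

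A \emph{blob field} with blob constant $C_\G$ is a family of possibly empty convex sets $\G(x,M,\tau)\subset\P$, indexed by $x\in E$, $M>0$ and $0<\tau\le\tm$, such that
\begin{equation}\label{blob}
(1+\tau)\bl\G(x,M,\tau)\subset\G(x,M',\tau')
\end{equation}
whenever $M'\ge C_\G M$ and $C_\G\tau\le\tau'\le\tm/C_\G$. It is \emph{$(C_w,\dm)$-convex} if
\begin{equation}\label{conv}
J_x(S_1^2P_1+S_2^2P_2)\in\G(x,C_wM,C_w\tau)
\end{equation}
under the following assumptions:
\begin{itemize}
\item $0<\delta\le\dm$ and $C_w\tau\le\tm$;
\item $P_1,P_2\in\G(x,M,\tau)$ and $|P_1-P_2|_{x,\delta}\le M$;
\item $S_1,S_2$ are multipliers at $(x,\delta)$ with $J_x(S_1^2+S_2^2)=1$.
\end{itemize}

\section{Refinements and the Main Theorem}

Fix a \emph{well-separated pairs decomposition} of $E$. This is a partition of $\{(x,y)\in E\times E:x\ne y\}$ into nonempty products $E'_\nu\times E''_\nu$, where both factors have diameter at most $\operatorname{dist}(E'_\nu,E''_\nu)$. Fix also a family of nonempty subsets of $E$, called \emph{blocks}, and a partition of each $E'_\nu$ and each $E''_\nu$ into blocks. We write $I\prec Y$ if the block $I$ occurs in the partition of $Y$. These choices matter only for the running time.

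For each set $Y$ of the form $I$, $E'_\nu$ or $E''_\nu$, fix a point $x_Y\in Y$, and let $d_Y$ be $\sqrt n$ times the $\ell^\infty$ diameter of $Y$. Put
\[
\Ball_Y=\Ball(x_Y,d_Y),\qquad\Ball_\nu=\Ball\big(x_{E'_\nu},|x_{E'_\nu}-x_{E''_\nu}|\big).
\]
The \emph{refinements} $\G_l$ of a blob field $\G_0$ are defined recursively, for each fixed $(M,\tau)$, by
\begin{equation}\label{ref}
\begin{aligned}
\G_I&=\bigcap_{y\in I}\big(\G_l(y)+M\Ball_I\big),&
\G_\nu&=M\Ball_\nu+\bigcap_{I\prec E''_\nu}\big(\G_I+M\Ball_{E''_\nu}\big),\\
\G^I&=\bigcap_{\nu:\,I\prec E'_\nu}\G_\nu,&
\G_{l+1}(x)&=\G_l(x)\cap\bigcap_{I\ni x}\G^I .
\end{aligned}
\end{equation}
\emph{Approximate refinements} $\tg_l$ come from the same recursion with rounding allowed. That is, whenever $K$ is an initial set or the result of one of these sums or intersections, it may be replaced by any convex set between $K$ and $(1+\tau)\bl K$. The sets computed in \cite{FG} are of this kind.

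We can now state the main theorem of \cite{FG}, with our value of $l_*$.

\begin{theorem}\label{thm:main}
Let $l_*=2\binom{m+n}{n+1}+3$. Let $\G_0$ be a $(C_w,\dm)$-convex blob field with blob constant $C_\G$, and let $\tg_l$ be approximate refinements of it. Let $Q_{\max}$ be a cube of sidelength $\dm$, let $x_0\in E\cap Q_{\max}$, and let $P_0\in\tg_{l_*}(x_0,M_0,\tau_0)$. Then some $F\in C^m(\R^n)$ satisfies
\begin{align}
&J_xF\in\G_0(x,C_*M_0,C_*\tau_0)&&(x\in E\cap Q_{\max}),\label{mt1}\\
&|\partial^\beta(F-P_0)(x)|\le C_*M_0\dm^{m-|\beta|}&&(x\in Q_{\max},\ |\beta|\le m).\label{mt2}
\end{align}
The constant $C_*$ is determined by $m,n,C_w,C_\G$.
\end{theorem}

It is understood that $C_*\tau_0\le\tm$, since otherwise the set in \eqref{mt1} is undefined.

\section{Properties of Refinements}

Replacing $\G_0(x,M,\tau)$ by $M_0^{-1}\G_0(x,M_0M,\tau)$, we may assume $M_0=1$. We merge the two parameters into one by setting $T=\tm/(C_\G\tau_0)$ and
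\[
G_l(x,t)=\G_l(x,t,t\tau_0)\quad(0<t\le T),\qquad G_l(x,t)=\P\quad(t>T).
\]
For every $t>0$ these sets obey \eqref{ref} with $M=t$. Likewise \eqref{conv} holds with $M=t$ and with the sets $G_0(x,t)$ and $G_0(x,C_wt)$. In this section the constants do not depend on $t$.

\begin{lemma}\label{lem:ref}
For $x,y\in E$, $l\ge0$ and $t>0$, the following hold.
\begin{itemize}
\item[(a)] $G_l(x,t)\subset G_l(x,t')$ if $t'\ge Ct$.
\item[(b)] $G_l(x,t)\subset\tg_l(x,t,t\tau_0)\subset G_l(x,Ct)$ if $t\le T$.
\item[(c)] $G_{l+1}(x,t)\subset G_l(y,t)+Ct\Ball(y,|x-y|)$. In particular $G_{l+1}(x,t)\subset G_l(x,t)$.
\item[(d)] If $P^z\in G_0(z,t)$ and $|P^z-P^{z'}|_{z,|z-z'|}\le ct$ for all $z\in E$ and $z'\in E\setminus\{z\}$, then $P^x\in G_l(x,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every family $K(t)$ arising in \eqref{ref} satisfies
\[
(1+t\tau_0)\bl K(t)\subset K(t')\qquad\text{for }t'\ge\max(C_\G,2)\,t .
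\]
This is trivial for $t'>T$. For $t'\le T$ it holds for $G_0(x,t)$ and for the balls $t\Ball$, and it passes to sums and intersections. It implies (a). It also shows that one rounding costs a constant factor in $t$. Roundings are nested at most $7l+1$ deep, so (b) follows.

Part (c) is clear for $x=y$. Otherwise choose $\nu$ with $(x,y)\in E'_\nu\times E''_\nu$, and $I\prec E''_\nu$ containing $y$. Then
\[
G_{l+1}(x,t)\subset\G_\nu\subset G_l(y,t)+t(\Ball_I+\Ball_{E''_\nu}+\Ball_\nu),
\]
and each of the three balls lies in $C\Ball(y,|x-y|)$.

If (d) holds at level $l$, then in \eqref{ref} we find in turn that $P^{x_I}\in\G_I$, that $P^{x_{E''_\nu}}\in\G_I+t\Ball_{E''_\nu}$ for $I\prec E''_\nu$, and that $P^x\in\G_\nu$ for $x\in E'_\nu$. So (d) holds at level $l+1$.
\end{proof}

We use (a) tacitly whenever we enlarge the constant in $G_l(x,C)$.

\begin{lemma}[Multiplication]\label{lem:mult}
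Let $0<\delta\le\dm$. Suppose that $P\pm R\in G_l(x,t)$, that $|R|_{x,\delta}\le t$, and that $S$ is a multiplier at $(x,\delta)$. Then $P\pm cJ_x(SR)\in G_l(x,Ct)$.
\end{lemma}

\begin{proof}
Call a family $K(t)$ \emph{stable at $x$} if it has the property asserted for $G_l(x,t)$. As $-S$ is also a multiplier, it is enough to check the plus sign.

For small $c$, the jets $S_{1,2}=J_x\sqrt{(1\pm cS)/2}$ are multipliers at $(x,\delta)$. With $P_{1,2}=P\pm R/2$, condition \eqref{conv} gives $P+\frac c2J_x(SR)\in G_0(x,C_wt)$. Thus $G_0(x,\cdot)$ is stable at $x$.

Intersections preserve stability at a given point, with the same constants. For sums we claim the following. \emph{Let $K$ be one of the families in \eqref{ref}, stable at $y$. If $x,y\in B(u,d)$ and $\Ball=\Ball(u,d)$, then $K(t)+t\Ball$ is stable at $x$.}

To prove this, let $P\pm R\in K(t)+t\Ball$, with $R$ and $S$ as in the statement. There are $P',R'$ with $P'\pm R'\in K(t)$ and $P-P',\,R-R'\in t\Ball$. If $\delta\le d$, then $J_x(SR)\in Ct\Ball$, and we are done because $P'\in K(t)$. If $\delta>d$, then $|cR'|_{y,\delta}\le t$ and $cS$ is a multiplier at $(y,\delta)$. Stability at $y$ gives $P'+c'J_y(SR')\in K(Ct)$. It remains to see that
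\[
J_x(SR)-J_y(SR')=J_x\big(S(R-R')\big)+(J_x-J_y)(SR')
\]
lies in $Ct\Ball$. The first term does, by the product rule and $d<\delta$. The second does by Taylor's theorem, since the $m$-th derivatives of $SR'$ are bounded by $Ct$ on $B(u,d)$. This proves the claim.

Now suppose that each $G_l(y,\cdot)$ is stable at $y$. Following \eqref{ref}, we see that $\G_I$ is stable at $x_I$, and that the intersection in $\G_\nu$ is stable at $x_{E''_\nu}$. Hence $\G_\nu$ is stable at every point of $E'_\nu$, and $\G^I$ at every point of $I$. So $G_{l+1}(x,\cdot)$ is stable at $x$.
\end{proof}

The substitution $F\mapsto\delta^{-m}F(x+\delta\,\cdot\,)$ preserves all our definitions and constants, except that $\dm$ becomes $\dm/\delta$. It lets us normalize a given pair $(x,\delta)$ to $(0,1)$.

\section{Monotonic Frames}

\begin{lemma}\label{lem:mono}
Suppose $\delta\le\dm$ and $G_l(x,t)$ has an $(\A,t)$-frame at $(x,\delta,P)$. Then $G_l(x,C)$ has an $(\A',C)$-frame at $(x,\delta,P)$, where $\A'$ is monotonic and $\wt(\A')\ge\wt(\A)$.
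\end{lemma}

\begin{proof}
We may assume $(x,\delta)=(0,1)$ and $\A\ne\emptyset$. Let $\bR$ be the frame, and let $\Sigma$ be the family of all $J_0(z^\gamma R_j)$, $\gamma\in\M$. By Lemma~\ref{lem:mult}, each $R\in\Sigma$ satisfies $P\pm cR\in G_l(0,C)$; also $|R|_{0,1}\le C$. Let $\Phi(\bR)$ be the maximum of $\Delta^{0,1}_{\A'}(\bR')$ over all monotonic $\A'$ with $\wt(\A')\ge\wt(\A)$ and all lists $\bR'$ of $\#\A'$ members of $\Sigma$. We need $\Phi(\bR)\ge c$. Now $\Phi$ is continuous, and the lists with $|R_j|_{0,1}\le t$ and $\Delta^{0,1}_\A(\bR)\ge1/t$ form a compact set determined by $m,n,\A,t$. So it suffices to prove that $\Delta^{0,1}_\A(\bR)>0$ implies $\Phi(\bR)>0$.

Order the multiindices by degree, breaking ties lexicographically. This order is compatible with addition. The \emph{initial exponent} of a nonzero polynomial is the least exponent among its monomials. Let $\A'$ be the set of initial exponents of the nonzero elements of $\mathcal I=\operatorname{span}\Sigma$. Since $\mathcal I$ is closed under the maps $R\mapsto J_0(z^\gamma R)$, the set $\A'$ is monotonic. By Gaussian elimination, $\mathcal I$ has a basis $(U_\alpha)_{\alpha\in\A'}$ in which $U_\alpha$ has initial exponent $\alpha$. The $\A'$-minor of this basis is nonzero, by triangularity. The same is therefore true of a basis chosen from $\Sigma$.

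It remains to compare weights. Expand the $R_j$ in the basis $(U_\alpha)$. By multilinearity, some subfamily $(U_\alpha)_{\alpha\in\B}$, $\B\subset\A'$, has a nonzero $\A$-minor. A nonzero term of that determinant gives a bijection $\pi:\B\to\A$ with $\partial^{\pi(\alpha)}U_\alpha(0)\ne0$. Then $|\pi(\alpha)|\ge|\alpha|$ for each $\alpha\in\B$, so $\wt(\A)\le\wt(\B)\le\wt(\A')$.
\end{proof}

\section{Transporting a Frame}

\begin{lemma}\label{lem:move}
Let $\A$ be monotonic, let $0\in E$, and suppose $G_{l+1}(0,t)$ has an $(\A,t)$-frame at $(0,1,P)$. Let $y\in E\cap B(0,\epsilon)$, where $\epsilon\le\frac12$ is a small enough constant. Then there are a polynomial $P^y$ and a list $(R^y_\alpha)_{\alpha\in\A}$, $\A$-normalized at $(y,1)$, such that
\begin{gather}
P^y-P\in V_\A,\qquad|P^y-P|_{y,1}\le C,\qquad|R^y_\alpha|_{y,1}\le C,\label{mv1}\\
\textstyle P^y+\sum_{\alpha\in\A}s_\alpha R^y_\alpha\in G_l(y,t)\quad\text{whenever all }|s_\alpha|\le c.\label{mv2}
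\end{gather}
\end{lemma}

\begin{proof}
For $\A=\emptyset$ this is Lemma~\ref{lem:ref}(c). Otherwise let $\bR$ be the frame, put $k=\#\A$, and write $\pi_yR=(\partial^\alpha R(y))_{\alpha\in\A}\in\R^k$. The vectors $\pi_0R_j$ are bounded and their determinant is bounded away from zero. So the convex hull of the $\pm\pi_0R_j$ contains a ball $B(0,2a)$, where $a>0$ is a constant.

Lemma~\ref{lem:ref}(c) gives $P_j^\pm\in G_l(y,t)$ with $|P_j^\pm-(P\pm R_j)|_{y,1}\le C\epsilon$. Then $\pi_y(P_j^\pm-P)$ is within $C\epsilon$ of $\pm\pi_0R_j$. Comparing support functions, we see that the convex hull of the vectors $\pi_y(P_j^\pm-P)$ contains $B(0,a)$ once $C\epsilon\le a$. Hence there are polynomials $U^\pm_\alpha$ with
\begin{equation}\label{LP}
U^\pm_\alpha\in G_l(y,t),\qquad|U^\pm_\alpha-P|_{y,1}\le C,\qquad\pi_y(U^\pm_\alpha-P)=\pm ae_\alpha ,
\end{equation}
where $(e_\alpha)_{\alpha\in\A}$ is the standard basis of $\R^k$. Set
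\[
P^y=\frac1{2k}\sum_{\alpha\in\A}(U^+_\alpha+U^-_\alpha),\qquad R^y_\alpha=\frac{U^+_\alpha-U^-_\alpha}{2a}.
\]
The normalization and \eqref{mv1} follow from \eqref{LP} and \eqref{V}. If all $|s_\alpha|\le a/k$, the polynomial in \eqref{mv2} is a convex combination of the $U^\pm_\alpha$.
\end{proof}

\part{The Main Lemma}

\section{Statement of the Main Lemma}

A \emph{$t$-solution} on a set $X\subset E$ is a function $F\in C^m_{\rm loc}(\R^n)$ such that
\[
|\partial^\beta F|\le t\ \text{ on }\R^n\quad(|\beta|=m),\qquad J_yF\in G_0(y,t)\quad(y\in X).
\]
For integers $0\le w\le W+1$, put $l(w)=2(W+1-w)$.

\begin{lemma}[Main Lemma for $w$]\label{lem:main}
For each $t\ge1$ there are constants $\epsilon,C>0$ with the following property. Suppose $x\in E$, $0<\delta\le\dm$, and $G_{l(w)}(x,t)$ has an $(\A,t)$-frame at $(x,\delta,P)$ with $\wt(\A)\ge w$. Then on every set $X$ with $x\in X\subset E\cap B(x,\epsilon\delta)$ there is a $C$-solution $F$ such that $|J_xF-P|_{x,\delta}\le C$.
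\end{lemma}

Before proving this, we show how to assemble local solutions.

\section{Gluing Local Solutions}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\emptyset\neq X\subset E$ and $t\ge1$. For each $y\in X$, let $P^y\in\P$ and $0<r_y\le\dm$ be given. Assume the following for all $y,z\in X$.
\begin{itemize}
\item[(G1)] If $\delta>r_y$ and $\delta\ge|y-z|$, then $|P^y-P^z|_{y,\delta}\le t$.
\item[(G2)] If $0<\delta<r_y$, then there is a $t$-solution $F$ on $X\cap B(y,\delta/t)$ with $|J_yF-P^y|_{y,\delta}\le t$.
\end{itemize}
Then there is a $C$-solution $F$ on $X$ with $|J_yF-P^y|_{y,r_y}\le C$ for all $y\in X$.
\end{lemma}

\begin{proof}
\emph{Step 1: the cubes.} The function
\[
\rho(z)=\min_{u\in X}\,(r_u+|z-u|)
\]
is positive and $1$-Lipschitz, and $\rho(y)\le r_y$ on $X$. Given $y,z\in X$, let $u$ attain the minimum for $\rho(y)$. Applying (G1) to the pairs $(u,y)$ and $(u,z)$ with $\delta=2(\rho(y)+|y-z|)$, we obtain
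\begin{equation}\label{g1}
|P^y-P^z|_{y,\,\rho(y)+|y-z|}\le C\qquad(y,z\in X).
\end{equation}

Put $\eta=1/(4\sqrt n\,t)$. For each $y\in X$, choose a dyadic cube containing $y$ with sidelength in $[\eta\rho(y)/4,\eta\rho(y)]$. List the distinct cubes so obtained as $Q_1,\dots,Q_L$. Let $\delta_j$ be the sidelength of $Q_j$, and $y_j$ a point for which $Q_j$ was chosen. Then
\[
3Q_j\subset B(y_j,2\sqrt n\,\delta_j)\subset B(y_j,\rho(y_j)/2),
\]
so $\rho$ is comparable to $\delta_j$ on $3Q_j$. Consequently $\delta_i$ and $\delta_j$ are comparable whenever $3Q_i$ meets $3Q_j$, and for each $i$ this happens for at most $C$ indices $j$.

Apply (G2) at $y_j$ with $\delta=2\sqrt n\,t\delta_j<r_{y_j}$. We get a $t$-solution $F_j$ on $X\cap3Q_j$ which, by Taylor's theorem, satisfies
\begin{equation}\label{g2}
|\partial^\beta(F_j-P^{y_j})|\le C\delta_j^{m-|\beta|}\quad\text{on }3Q_j\qquad(|\beta|\le m).
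\end{equation}

\emph{Step 2: inserting the $F_j$ in turn.} Choose $a_j,b_j\in C^m(\R^n)$ such that $a_j^2+b_j^2=1$, $b_j=1$ on $2Q_j$, $b_j$ is supported in the interior of $3Q_j$, and $|\partial^\beta a_j|+|\partial^\beta b_j|\le C\delta_j^{-|\beta|}$ for $|\beta|\le m$. For example, take $(1-\phi^2)/(1+\phi^2)$ and $2\phi/(1+\phi^2)$ for a standard cutoff $\phi$. Define
\[
H_0=0,\qquad H_j=a_j^2H_{j-1}+b_j^2F_j,\qquad H=H_L .
\]
Fix $i$. We claim that for all $j\ge i$,
\begin{align}
&|\partial^\beta(H_j-P^{y_i})|\le C\delta_i^{m-|\beta|}\quad\text{on }2Q_i&&(|\beta|\le m),\label{g3}\\
&J_zH_j\in G_0(z,C)&&(z\in X\cap Q_i).\label{g4}
\end{align}
Both hold for $j=i$, because $H_i=F_i$ on $2Q_i$. A later step $j$ changes the function on $2Q_i$ only if $3Q_j$ meets $2Q_i$. There are at most $C$ such steps, so we may let the constants grow at each of them.

At such a step, \eqref{g1} lets us replace $P^{y_j}$ by $P^{y_i}$ in \eqref{g2}. The product rule then preserves \eqref{g3}. For \eqref{g4}, only points $z\in3Q_j$ are affected. At such a point, $J_za_j$ and $J_zb_j$ are multipliers at $(z,c\delta_i)$, since $|a_j|,|b_j|\le1$. The jets $J_zH_{j-1}$ and $J_zF_j$ lie in $G_0(z,C)$, and their difference has norm at most $C$ at $(z,c\delta_i)$. As $c\delta_i\le\dm$, condition \eqref{conv} gives $J_zH_j\in G_0(z,C')$. This proves the claim.

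\emph{Step 3: extension.} By \eqref{g1}, \eqref{g3} and \eqref{g4}, every $y\in X$ satisfies
\begin{equation}\label{g5}
J_yH\in G_0(y,C),\qquad|J_yH-P^y|_{y,\rho(y)}\le C .
\end{equation}
Let $y,z\in X$ be distinct, with $y\in Q_i$. If $z\in2Q_i$, then \eqref{g3} and Taylor's theorem give $|J_yH-J_zH|_{y,|y-z|}\le C$. If $z\notin2Q_i$, then $\rho(y),\rho(z)\le C|y-z|$, and the same bound follows from \eqref{g1} and \eqref{g5}. Whitney's theorem now yields $F$ with $m$-th derivatives bounded by $C$ and with $J_yF=J_yH$ on $X$. Since $\rho(y)\le r_y$, the conclusion follows from \eqref{g5}.
\end{proof}

\section{The Induction}\label{sec:ind}

\begin{proof}[Proof of the Main Lemma]
We use downward induction on $w$. For $w=W+1$ there is nothing to prove, since no set has so large a weight.

Let $w\le W$, and assume the Main Lemma for $w+1$. Write $l=l(w)$, so that $l-2=l(w+1)$. Normalize $(x,\delta)$ to $(0,1)$; then $\dm\ge1$. By Lemma~\ref{lem:mono}, after enlarging $t$ we may assume that $\A$ is monotonic. Lemma~\ref{lem:move} provides the constant $\epsilon$ and, for each $y\in X$, polynomials $P^y,R^y_\alpha$ that satisfy \eqref{mv1} and satisfy \eqref{mv2} at level $l-1$. Put
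\[
K_y=G_{l-2}(y,t)-P^y .
\]
For $z\in X$ we have $P^z\in G_{l-1}(z,t)$. So Lemma~\ref{lem:ref}(c) and \eqref{mv1} give
\begin{equation}\label{key}
P^z-P^y\in V_\A\cap\big(K_y+C\Ball(y,|y-z|)\big).
\end{equation}
Since $G_{l-1}(y,t)\subset G_{l-2}(y,t)$, Lemma~\ref{lem:crit} applies to $K_y$ and $(R^y_\alpha)$. We take its parameter to be a large constant, exceeding the one in \eqref{key}, and obtain a scale $r(y)$. Fix $r_0\in(0,1]$ no larger than the distance between any two distinct points of $X$, and set $r_y=\max(r(y),r_0)$. We check the hypotheses of the Gluing Lemma, again with a large constant as parameter.

\emph{(G1).} Let $\delta>r_y$ and $\delta\ge|y-z|$. If $\delta\le1$, then $|P^y-P^z|_{y,\delta}\le C$ by \eqref{key} and Lemma~\ref{lem:crit}(I). If $\delta>1$, the same bound follows from \eqref{mv1}.

\emph{(G2).} Let $0<\delta<r_y$. If $\delta<r_0$, then $X\cap B(y,\delta)=\{y\}$, and we take $F=P^y$. Otherwise $\delta<r(y)$. By Lemma~\ref{lem:crit}(II), the set $G_{l(w+1)}(y,t)$ has a $(\B,C)$-frame at $(y,\delta,P^y+U)$, with $\wt(\B)\ge w+1$ and $|U|_{y,\delta}\le1$. The Main Lemma for $w+1$ gives a $C$-solution $F$ on $X\cap B(y,c\delta)$ with $|J_yF-P^y|_{y,\delta}\le C$.

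The Gluing Lemma now produces a $C$-solution $F$ on $X$ with $|J_xF-P^x|_{x,1}\le C$. By \eqref{mv1}, also $|J_xF-P|_{x,1}\le C$.
\end{proof}

\section{Proof of the Main Theorem}

One more gluing removes the small constant $\epsilon$.

\begin{corollary}\label{cor}
Let $\emptyset\ne X\subset E$ and $t\ge1$. Suppose $P^y\in G_{l(0)}(y,t)$ and $|P^y-P^z|_{y,\,\dm+|y-z|}\le t$ for all $y,z\in X$. Then there is a $C$-solution $F$ on $X$ with $|J_yF-P^y|_{y,\dm}\le C$ for all $y\in X$.
\end{corollary}

\begin{proof}
Apply the Gluing Lemma with $r_y=\dm$. The hypothesis gives (G1). The Main Lemma for $w=0$, with the empty frame, gives (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $M_0=1$, and note that $l_*=l(0)+1$. We shall take $C_*\ge C_\G$, so $T\ge1$. By Lemma~\ref{lem:ref}(b), $P_0\in G_{l_*}(x_0,C)$. For each $y\in X=E\cap Q_{\max}$, Lemma~\ref{lem:ref}(c) gives $P^y\in G_{l(0)}(y,C)$ with $|P^y-P_0|_{x_0,\dm}\le C$.

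Corollary~\ref{cor} yields a $C_1$-solution $F$ on $X$, for a constant $C_1\ge1$, with $|J_{x_0}F-P_0|_{x_0,\dm}\le C$. By Taylor's theorem, \eqref{mt2} holds with some constant $C_2$. Multiplying $F$ by a compactly supported cutoff equal to $1$ near the closure of $Q_{\max}$, we get $F\in C^m(\R^n)$.

Finally, put $C_*=C_w^jC_1$, where $j$ is the least integer with $C_w^j\ge\max(C_\G,C_2)$. The condition $C_*\tau_0\le\tm$ implies $C_1\le T$. Hence, for $x\in X$,
\[
J_xF\in G_0(x,C_1)=\G_0(x,C_1,C_1\tau_0)\subset\G_0(x,C_*,C_*\tau_0).
\]
The inclusion comes from $j$ applications of \eqref{conv} with $S_1=1$, $S_2=0$ and $P_1=P_2$. This proves \eqref{mt1}.
\end{proof}

\part{Algorithms}\label{part:alg}

The proof of Theorem~\ref{thm:main} is complete. We now check that it can be carried out as quickly as the construction in \cite{FG}. Let $N=\#E\ge2$. Our computer handles exact real numbers. Memory access, arithmetic, comparison, $\exp$, $\log$ and integer part each cost one operation. Besides Megiddo's algorithm, we quote two standard constructions for a set of $k\ge2$ points in $\R^n$. Each takes $Ck\log k$ operations and $Ck$ storage.
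\begin{itemize}
\item One can find an ordering of the points and a well-separated pairs decomposition with at most $Ck$ pairs, all of whose factors are intervals in that ordering \cite{CK}.
\item One can find a \emph{$2$-spanner}: a graph on the points, with at most $Ck$ edges, in which any two points $y,z$ are joined by a path of length at most $2|y-z|$ \cite[Chapter 9]{NS}.
\end{itemize}

\section{Computing the Jets}

\begin{theorem}\label{thm:alg}
Let $\G_0$ be as in Theorem~\ref{thm:main}. Suppose that for any $(M,\tau)$ an oracle lists the sets $\G_0(x,M,\tau)$, $x\in E$, as polytopes of total size $C(\tau)N$, using $C(\tau)N\log N$ operations and $C(\tau)N$ storage. Let $\tau_0\le c\tm$. Then with $C(\tau_0)N\log N$ operations and $C(\tau_0)N$ storage one can compute
\begin{itemize}
\item[(i)] approximate refinements $\tg_l(x,M_0,\tau_0)$, for $x\in E$ and $l\le l_*$, as polytopes of size $C(\tau_0)$;
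\item[(ii)] given the data of Theorem~\ref{thm:main} or of Corollary~\ref{cor}, the jets on $E\cap Q_{\max}$ or on $X$ of a function satisfying the corresponding conclusion, with possibly larger constants.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Refinements.} We proceed as in \cite{FK,FG}. Take as blocks the dyadic intervals of the ordered set $E$. There are at most $CN$ blocks, and each point lies in at most $C\log N$ of them. Each factor $E'_\nu$ or $E''_\nu$ splits into blocks, at most two of each length. So the intersections in \eqref{ref} have at most $CN\log N$ terms in all. We omit those $\G^I$ that have no terms, and perform every rounding by Lemma~\ref{lem:poly}. Computing the $\G^I$ for one block length at a time keeps the storage linear. This proves (i).

\emph{Work at a single point.} Wherever the proof needs a point of $G_l(y,t)$, or uses that set to define $K_y$, we substitute the polytope $\tg_l(y,t,t\tau_0)$. By Lemma~\ref{lem:ref}(b), every system of constraints that was feasible remains feasible, and its solutions lie in $G_l(y,Ct)$. So only the constants change. Boundedly many pairs $(l,t)$ occur, all with $t\le C\le T$, and we compute these polytopes in advance.

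Lemma~\ref{lem:mono} amounts to choosing the largest of boundedly many minors. Each use of Lemma~\ref{lem:ref}(c) to find a polynomial, and each system \eqref{LP}, is a linear program of size $C(\tau_0)$. In Lemma~\ref{lem:crit}, $r$ is the smaller of $1$ and the largest of the numbers
\[
\Big(\frac{p_\B(1)}{A}\Big)^{1/(\wt(\B)-\wt(\A))},
\qquad
\Big(\max_{R\in K\cap V_\A}|\partial^\beta R(y)|\Big)^{1/(m-|\beta|)},
\]
where $\#\B=\#\A$, $\wt(\B)>\wt(\A)$ and $\beta\in\M$. The frame in part (II) comes from linear algebra, or from rescaling one of these maximizers. Thus each $P^y$, each $r(y)$, and the input of each recursive call cost $C(\tau_0)$ operations.

\emph{Gluing.} Let $k=\#X$, and build a $2$-spanner of $X$. For $r_0$ we take the smaller of $1$ and half the length of its shortest edge, or $r_0=1$ if $k=1$. Join a new vertex to each $u\in X$ by an edge of length $r_u$. Dijkstra's algorithm, started at that vertex, finds for every $y\in X$ a number between $\rho(y)$ and $2\rho(y)$. This is accurate enough to choose the cubes $Q_j$, which we sort, removing repetitions.

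If $z\in X\cap3Q_j$, then $\delta_j$ is comparable to $\rho(z)$. For a given $z$ this leaves at most $C$ candidate dyadic cubes, and we look each one up by binary search. We thus obtain all the sets $X_j=X\cap3Q_j$, and $\sum_j\#X_j\le Ck$. Recursive calls return the jets of $F_j$ on $X_j$. With piecewise polynomial cutoffs $\phi$, each jet $J_zF=J_zH$ then takes $C$ operations. Whitney's extension itself is never computed.

\emph{Total cost.} Apart from its recursive calls, a call on $k$ points takes $C(\tau_0)k\log(2k)$ operations and $C(\tau_0)k$ storage. It passes on sets of total size at most $Ck$. The recursion has depth at most $W+2$, which proves (ii).
\end{proof}

\section{The Selection Algorithm}

In this section constants depend only on $m,n,D$.

\begin{theorem}\label{thm:sel}
Let $M>0$ and $0<\tau<1$, and let $K(x)\subset\R^D$ $(x\in E)$ be polytopes of size at most $C(\tau)$. With $C'(\tau)N\log N$ operations and $C'(\tau)N$ storage, one can produce one of the answers \textbf{Success} and \textbf{No go} described in the Introduction.
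\end{theorem}

\begin{proof}
We use the reduction to scalar functions from \cite{FIL,FG}. Replace $(m,n)$ by $(m+1,n+D)$, write points of $\R^{n+D}$ as $(z,\xi)$, and put $\bar x=(x,0)$ for $x\in E$. Take $\dm=\tm=1$. Let $\G_0(\bar x,M',\sigma)$ consist of the polynomials $P$ of degree at most $m$ with
\[
|P|_{\bar x,1}\le M',\qquad P(\bar x)=0,\qquad\nabla_\xi P(\bar x)\in(1+\sigma)\bl K(x).
\]
These sets are polytopes of size $C(\tau)$. For convex $K$ and $\sigma\le1$ we have
\begin{equation}\label{twice}
(1+\sigma)\bl\big((1+\sigma)\bl K\big)=K+\tfrac{\sigma(2+\sigma)}2(K-K)\subset(1+3\sigma)\bl K,
\end{equation}
so \eqref{blob} holds with $C_\G=3$. To check \eqref{conv}, write $P=J_{\bar x}(S_1^2P_1+S_2^2P_2)$. Then $P-P_1=J_{\bar x}(S_2^2(P_2-P_1))$ has norm at most $CM'$ at $(\bar x,\delta)$, hence at $(\bar x,1)$. As $P_1$ and $P_2$ vanish at $\bar x$, so does $P$, and $\nabla_\xi P(\bar x)$ is a convex combination of the $\nabla_\xi P_i(\bar x)$. Thus $\G_0$ is a $(C,1)$-convex blob field.

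Take $M_0=CM$ with $C$ large, and $\tau_0=c\tau$ with $c$ small. Compute the sets $\tg_{l(0)}(\bar x,M_0,\tau_0)$. Suppose a selection $F$ of norm at most $M$ exists, and let $J_xF$ be its Taylor polynomial of degree $m-1$. By Taylor's theorem, the polynomials $M_0^{-1}\xi\cdot J_xF(z)$ satisfy the hypothesis of Lemma~\ref{lem:ref}(d) with $t=1$. So none of the computed sets is empty. Accordingly, if one of them is empty, we answer \textbf{No go}.

Otherwise pick $P^{\bar x}$ in each of them. Lemma~\ref{lem:ref}(b),(c) gives $|P^{\bar x}|_{\bar x,1}\le CM$. After division by $M_0$, Corollary~\ref{cor} therefore applies to the set of all the points $\bar x$. It yields $H\in C^{m+1}_{\rm loc}(\R^{n+D})$, with derivatives of order $m+1$ bounded by $CM$, whose jet at each $\bar x$ lies in $\G_0(\bar x,CM,C\tau_0)$. Theorem~\ref{thm:alg} computes these jets. We answer \textbf{Success}, with
\[
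f(x)=\nabla_\xi H(x,0)\in(1+\tau)\bl K(x).
\]
Indeed, within distance $1$ of $E$, the derivatives of $\nabla_\xi H(\cdot,0)$ through order $m$ are bounded by $CM$. Multiplying by a cutoff, we obtain an extension of $f$ with $C^m$ norm at most $CM$.
\end{proof}

General bounded convex targets are described in \cite{FG} by an oracle that returns polytopes $K_\sigma(x)$ of size $C(\sigma)$ between $K(x)$ and $(1+\sigma)\bl K(x)$. To handle them, apply Theorem~\ref{thm:sel} to the $K_{\tau/3}(x)$ with tolerance $\tau/3$, and use \eqref{twice}.

\end{document}
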